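\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SG}{\mathcal{SG}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Harmonic functions on arbitrary open sets in p.c.f. fractals]
{Poisson formulas, Haar bases and energy identities on arbitrary open subsets of p.c.f. self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the boundary value problem for harmonic functions on every proper open subset of a p.c.f. self-similar set with a harmonic structure. An extension algorithm built from matrices of bounded size recovers every harmonic function from its boundary data and gives a Poisson formula. We express the energy by an exact series in local boundary averages, and we construct a Haar-type orthonormal basis of harmonic functions supported in cells. For regular harmonic structures we also obtain two-sided energy estimates whose constants do not depend on the open set. Explicit results of this kind were previously available for special cuts of Sierpinski gaskets and for domains with graph-directed boundary. As an application we compute the energy on all lower domains of the Sierpinski gasket, a case left open by Cao and Qiu.
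\end{abstract}
\maketitle

\section{Introduction}

Two classical formulas describe a harmonic function on the unit disc through its boundary values. The \textit{Poisson integral} recovers the function, and the identity
\[
\int|\nabla u|^2=2\pi\sum_{n\in\mathbb Z}|n|\,|\hat f(n)|^2
\]
gives its energy. We look for equally explicit formulas on open subsets $\Omega$ of a \textit{post-critically finite (p.c.f.)} self-similar set $K$.

On the Sierpinski gasket $\SG$, such formulas were found for the part above a horizontal cut in \cite{OS,GKQS}, where Haar functions replace the trigonometric ones, and for the left half in \cite{LS}. Cao and Qiu \cite{CQ} gave Poisson formulas for the half, upper and lower domains in the level-$l$ gaskets $\SG_l$. They estimated the energy on the first two types and left the lower domains open. The most general result we know of is due to Gu and Qiu \cite{GQ}. For a regular harmonic structure on a p.c.f. set, they express the hitting probabilities by products of \textit{flux transfer matrices} and prove a two-sided energy estimate, provided that $\Omega$ is \textit{boundary graph-directed}. This condition allows only finitely many shapes among the rescaled intersections of $\Omega$ with cells. It fails, for example, for a horizontal cut of $\SG$ at an irrational relative height.

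Here we make no assumption on the shape of $\Omega$. For every harmonic structure, regular or not, we prove the following.
\begin{enumerate}
\item An extension algorithm puts \emph{all} harmonic functions on $\Omega$ in one-to-one correspondence with their boundary data. For solutions of the Dirichlet problem it is a Poisson formula, with measures given by products of nonnegative matrices (Theorems \ref{t:ext} and \ref{t:poisson}).
\item The energy of a harmonic function is \emph{equal} to a series with one term for each cell. Each term is a quadratic form in a bounded number of boundary averages (Theorem \ref{t:energy}).
\item The harmonic functions of finite energy have an orthonormal basis of functions supported in cells, with a bounded number for each cell (Theorem \ref{t:haar}).
\end{enumerate}
For regular harmonic structures we add two quantitative results, with constants independent of $\Omega$. The matrices are computed by a recursion that converges exponentially fast (Theorem \ref{t:calc}). The energy is comparable to sums with purely geometric weights, formed either from boundary averages or from countably many boundary values (Theorem \ref{t:est}).

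\subsection{Preliminaries and the Dirichlet problem}

Our reference for the basic theory is \cite[Chapters 1 and 3]{Ki1}. Let $K$ be a connected p.c.f. self-similar set generated by injective contractions $\{F_i\}_{i\in J}$, $\#J\ge2$, with boundary $V_0$ and address map $\pi:J^{\mathbb N}\to K$. For a finite word $w$ put $K_w=F_wK$, and write $v\succeq w$ if $w$ is a prefix of $v$. The words $wi$ are the \textit{children} of $w$. The sets $V_n=\bigcup_{|w|=n}F_wV_0$ increase with $n$, and
\begin{equation}\label{e:pcf}
K_w\cap K_v=F_wV_0\cap F_vV_0\quad\text{if neither word is a prefix of the other.}
\end{equation}
In particular $V_n\cap K_w=F_wV_0$ when $|w|=n$. The number of addresses of a point is uniformly bounded: if there are several, deleting their longest common prefix leaves elements of the finite critical set.

A \textit{harmonic structure} consists of numbers $r_i>0$ and a form
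\[
\E_0(a)=\sum_{\{p,q\}\subset V_0}c_{pq}\big(a(p)-a(q)\big)^2,\qquad c_{pq}\ge0,
\]
vanishing only on constants, such that $\E_0(a)$ is the minimum of $\E_1(b)=\sum_ir_i^{-1}\E_0(b\circ F_i)$ over all extensions $b$ of $a$ to $V_1$. It is \textit{regular} if $r_{\max}=\max_ir_i<1$. We write $r_w=r_{w_1}\cdots r_{w_{|w|}}$. Any values on $V_0$ extend to a continuous harmonic function on $K$, which obeys the maximum principle. Throughout, the constants $C$ and those implicit in $\asymp$ depend only on $K$ and the harmonic structure.

Fix an open set $\emptyset\ne\Omega\subsetneq K$. Call $w$ a \textit{boundary word} if $K_w\not\subset\Omega$. Call it a \textit{Whitney word} if $K_w\subset\Omega$ and its parent is a boundary word. Let $\W$ be the set of Whitney words, and let $\T$ be the tree of all boundary and Whitney words. Let $\Lambda_n$ consist of the boundary words of length $n$ and the Whitney words of length at most $n$. The Whitney cells cover $\Omega$, and a compact subset of $\Omega$ meets $K_w$ for only finitely many $w\in\T$.

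For $w\in\T$ put
\[
\Omega_w=\Omega\cap K_w,\qquad B_w=\Omega\cap F_wV_0,\qquad U_w=\bigcup_{v\in\W,\,v\succeq w}F_vV_0 ,
\]
\[
E_w(u)=\sum_{v\in\W,\,v\succeq w}r_v^{-1}\E_0(u\circ F_v).
\]
Thus $U_w$ is a locally finite electrical network containing $B_w$, with energy $E_w$. We identify a function on $U_w$ with its extension to $\Omega_w$ that is harmonic inside each Whitney cell. Then $\E_\Omega=E_\emptyset$ is the usual energy on $\Omega$. Define
\[
\Hh_w=\{u:E_w(u,1_x)=0\text{ for all }x\in U_w\setminus B_w\},\qquad \partial_wu(p)=E_w(u,1_p)\quad(p\in B_w).
\]
The vector $\partial_wu$ lists the normal derivatives of $u$ with respect to $K_w$. The \textit{harmonic functions on $\Omega$} are the elements of $\Hh=\Hh_\emptyset$. No growth condition is imposed. As in \cite{CQ}, no equation is imposed on $B_\emptyset=\Omega\cap V_0$, where values will be prescribed. This set may be empty.

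Functions are restricted, and vectors and matrices are extended by zero, wherever a formula requires it. We write $D[a]=\langle Da,a\rangle$ for a symmetric matrix $D$. For $u\in\Hh_w$ and finitely supported $\psi$ we have the \textit{Gauss--Green formula}
\begin{equation}\label{e:gg}
E_w(u,\psi)=\langle\partial_wu,\psi\rangle .
\end{equation}
For a boundary word $w$ put $B_w^1=\bigcup_iB_{wi}\supset B_w$ and $I_w=B^1_w\setminus B_w$. By \eqref{e:pcf}, $U_w$ is obtained by gluing the networks $U_{wi}$ along the sets $B_{wi}$. Also, $U_w\setminus B_w$ is the disjoint union of the sets $I_v$ over boundary words $v\succeq w$. A function $u$ belongs to $\Hh_w$ if and only if its restrictions belong to the spaces $\Hh_{wi}$ and $\sum_i\partial_{wi}u=0$ on $I_w$. In that case
\begin{equation}\label{e:match}
\sum_i\partial_{wi}u=\partial_wu\quad\text{on }B^1_w .
\end{equation}

Let $X$ be the compact set of all $\xi\in J^{\mathbb N}$ such that each prefix $w$ of $\xi$ is a boundary word with $\Omega_w\neq\emptyset$. Let $X_w$ be the part of $X$ with prefix $w$. Then $\pi(X)=\partial\Omega$, the boundary of $\Omega$ in $K$. Given $a\in\R^{B_\emptyset}$ and $f\in C(X)$, the \textit{Dirichlet problem} asks for
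\begin{equation}\label{e:dp}
u\in\Hh,\qquad u|_{B_\emptyset}=a,\qquad \lim_{n\to\infty}\ \sup_{\xi\in X}\ \sup_{x\in\Omega_{\xi_1\cdots\xi_n}}|u(x)-f(\xi)|=0 .
\end{equation}
If $f=f_0\circ\pi$ with $f_0\in C(\partial\Omega)$, the last condition says that $u$ extends continuously by $f_0$, so this is the problem of \cite{CQ}. For the domains of \cite{GQ}, $X$ is the symbolic model of the resistance boundary used there.

We reach the boundary along chains of Whitney cells. Let $v$ be a boundary word and $p,q\in B^1_v$. Write $p\sim_vq$ if $p=q$, or if $p$ and $q$ lie in the same component of $\bigcup_{vi\in\W}K_{vi}$. Put $E^\circ_v=\sum_{vi\in\W}E_{vi}$, so that $E_w$ is the sum of $E_v^\circ$ over boundary words $v\succeq w$. Since $\E_0$ vanishes only on constants,
\begin{equation}\label{e:link}
p\sim_vq\quad\Longrightarrow\quad|u(p)-u(q)|^2\le Cr_vE^\circ_v(u).
\end{equation}
A \textit{descending chain} from $(v,p)$ is a sequence $(v_j,p_j)_{j\ge0}$ starting at $(v,p)$ in which $v_{j+1}$ is a boundary child of $v_j$, $p_{j+1}\in B_{v_{j+1}}$, and $p_j\sim_{v_j}p_{j+1}$. The words $v_j$ determine a point of $X$, the \textit{end} of the chain. The points $p_j$ eventually leave every finite set.

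\begin{lemma}\label{l:chain}
There is a descending chain from $(v,p)$ for every boundary word $v$ and every $p\in B_v^1$. Consequently, if $w$ is a boundary word, every component of $U_w$ is infinite, and $X_w\ne\emptyset$ whenever $\Omega_w\neq\emptyset$.
\end{lemma}

\begin{proof}
It is enough to make one step. If $p$ lies in a boundary child of $v$, take $p_1=p$. Otherwise consider the component of $\bigcup_{vi\in\W}K_{vi}$ containing $p$. It is a proper subset of the connected set $K_v$, so it meets a further child, necessarily a boundary child. Take $p_1$ in the intersection. For the last assertion, start at any vertex of a Whitney cell, with $v$ the parent of that cell.
\end{proof}

For a regular harmonic structure, a boundary word $w$ and $p\in U_w$, put
\[
\delta_w(p)=\min\{r_v: v\succeq w\text{ is a boundary word and }p\in K_v\}.
\]
If $v$ attains this minimum, then $p\in B_v^1$. Indeed, $p$ is a vertex of a Whitney cell $K_{v'}$ with $v'\succeq w$. Either $v$ is a prefix of $v'$, and then it is the parent of $v'$ by minimality, or \eqref{e:pcf} applies.

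\begin{lemma}\label{l:reg}
Let the harmonic structure be regular. For every descending chain and every function $u$,
\begin{equation}\label{e:chain}
\Big(\sum_{j\ge0}|u(p_j)-u(p_{j+1})|\Big)^2\le Cr_{v_0}\sum_{j\ge0}r_{\max}^{j/2}E^\circ_{v_j}(u).
\end{equation}
If $w$ is a boundary word, $p\in U_w$, $\psi$ is finitely supported and $z$ is arbitrary, then
\begin{equation}\label{e:delta}
\psi(p)^2\le C\delta_w(p)E_w(\psi),\qquad E_w(z)\le C\sum_{x\in U_w}\frac{z(x)^2}{\delta_w(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{e:chain} follows from \eqref{e:link}, the bound $r_{v_j}\le r_{v_0}r_{\max}^j$ and the Cauchy--Schwarz inequality. Apply it to $\psi$ along a chain from $(v,p)$, where $v$ attains $\delta_w(p)$. Since $\psi(p_j)=0$ for large $j$, this gives the first inequality in \eqref{e:delta}. For the second, note that $x$ lies in a bounded number of Whitney cells $K_v$ with $v\succeq w$. Each of them has $r_v\ge(\min_ir_i)\delta_w(x)$, because its parent is a boundary word.
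\end{proof}

\subsection{The organization of the paper}

Section 2 contains the extension algorithm, the Poisson formula and the calculation of the matrices. Section 3 contains the energy identity, the Haar series expansion and the energy estimates. Section 4 treats the lower domains of $\SG$. Finite ramification is used throughout, and we make no claim about carpets.

Several ideas come from earlier work. Obtaining boundary measures from normal derivatives of special harmonic functions, and then solving the matching conditions, is the method of \cite{CQ,GQ}. Our boundary distributions are vector-valued versions of those used by Cartier \cite{Ca} on trees. Products of nonnegative matrices across finite separating sets appear in the work of Picardello and Woess \cite{PW}. On trees, Kigami \cite{Ki2} diagonalized the boundary form by Haar functions; see \cite{KT} for the gasket minus its bottom line. A cell-by-cell orthogonal decomposition of $1$-forms on finitely ramified fractals is given in \cite{IRT}. Theorem \ref{t:est}(b) is in the spirit of Shvartsman's description \cite{Sh} of the boundary values of $W^1_p$ functions, $p>n$, on arbitrary domains in $\R^n$. For traces on self-similar subsets and on boundaries of uniform domains, see \cite{HK} and \cite{CC}.

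\section{Dirichlet problem on arbitrary open sets}

\subsection{Extension Algorithm}

We first construct, in each cell, the harmonic functions with zero data on $\partial\Omega$. Let $w\in\T$ and $a\in\R^{B_w}$. Exhaust $U_w$ by increasing finite sets $Y_k\supset B_w$. Let $h_k$ minimize $E_w$ among functions equal to $a$ on $B_w$ and to $0$ off $Y_k$. It is unique by Lemma \ref{l:chain}. If $a\ge0$, the maximum principle shows that $h_k$ increases with $k$ and that $0\le h_k\le\max a$. Hence, for every $a$, the functions $h_k$ converge pointwise to a function $H_wa\in\Hh_w$, which does not depend on the exhaustion. Since $E_w(h_k-h_l)=E_w(h_k)-E_w(h_l)$ for $k<l$, they also converge in energy. Define a symmetric matrix $D_w$ by
\begin{equation}\label{e:D}
D_w[a]=E_w(H_wa)=\inf\{E_w(\psi):\psi\text{ is finitely supported},\ \psi|_{B_w}=a\}.
\end{equation}
For a Whitney word, simply $H_wa=a$ and $D_w[a]=r_w^{-1}\E_0(a\circ F_w)$. Passing to the limit in \eqref{e:gg} gives
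\begin{equation}\label{e:gg2}
E_w(u,H_wa)=\langle\partial_wu,a\rangle\qquad\text{if }u\in\Hh_w\text{ and }E_w(u)<\infty .
\end{equation}
In particular $\partial_wH_wa=D_wa$. Since $H_w1_p\ge0$ and $H_w1\le1$, the off-diagonal entries of $D_w$ are nonpositive and
\[
\kappa_w:=D_w1\ge0 .
\]

Now let $w$ be a boundary word. Define nonnegative matrices $A_{wi}$, and a matrix $M_w$ indexed by $B_w^1$, by
\[
A_{wi}a=(H_wa)|_{B_{wi}},\qquad M_w=\sum_iD_{wi}.
\]

\begin{lemma}\label{l:schur}
On $U_{wi}$ we have $H_wa=H_{wi}A_{wi}a$. Moreover
\begin{equation}\label{e:schur}
M_w(H_wa)=D_wa\ \text{ on }B^1_w,\qquad D_w[a]=\min\{M_w[b]:b|_{B_w}=a\}.
\end{equation}
The $I_w\times I_w$ block of $M_w$ is positive definite, and its inverse $G_w$ has nonnegative entries.
\end{lemma}

\begin{proof}
Once $Y_k\supset B_w^1$, the restriction of $h_k$ to $U_{wi}$ is the minimizer for the set $Y_k\cap U_{wi}$ and the data $h_k|_{B_{wi}}$. These data converge to $A_{wi}a$, so the first assertion follows from the maximum principle. Then \eqref{e:match} gives the first identity in \eqref{e:schur}. This identity shows that $b=H_wa$ attains the minimum in the second, with value $D_w[a]$.

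Let $b\neq0$ vanish on $B_w$, and extend it by zero to $F_wV_1$. A finitely supported $\psi$ equal to $b$ on $B^1_w$ extends by zero to a piecewise harmonic function on $K_w$. Therefore $E_w(\psi)\ge r_w^{-1}\E_1(b\circ F_w)$. Taking the infimum gives $M_w[b]\ge r_w^{-1}\E_1(b\circ F_w)>0$. Finally, a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse.
\end{proof}

Thus $D_w$, $A_{wi}$ and $G_w$ are obtained from the matrices $D_{wi}$ by solving one linear system of bounded size. For a regular harmonic structure and a boundary word $w$, \eqref{e:delta} and \eqref{e:D} give
\begin{equation}\label{e:diag}
D_w[a]\asymp\sum_{p\in B_w}\frac{a(p)^2}{\delta_w(p)} .
\end{equation}

\begin{definition}
A \textit{boundary distribution} is a family $\varphi=(\varphi_w)_{w\in\T}$, with $\varphi_w\in\R^{B_w}$, such that $\varphi_w=0$ for Whitney words and
\begin{equation}\label{e:cons}
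\varphi_w=\sum_iA_{wi}^T\varphi_{wi}\quad\text{for boundary words.}
\end{equation}
For $u\in\Hh_w$ we put
\[
\varphi_w(u)=D_wu-\partial_wu=\partial_w(H_wu-u).
\]
\end{definition}

The vector $\varphi_w(u)$ is the part of the flux through $B_w$ caused by the boundary values of $u$ inside $K_w$. It is defined whether or not $u$ has boundary limits.

\begin{theorem}[Extension Algorithm]\label{t:ext}
The map $u\mapsto\big(u|_{B_\emptyset},(\varphi_w(u))_{w\in\T}\big)$ is a linear bijection from $\Hh$ onto the set of pairs $(a,\varphi)$ with $a\in\R^{B_\emptyset}$ and $\varphi$ a boundary distribution. Its inverse is given by $u|_{B_\emptyset}=a$ and, successively for all boundary words $w$,
\begin{equation}\label{e:alg}
u|_{I_w}=(H_wu)|_{I_w}+G_w\Big(\sum_i\varphi_{wi}\Big)\Big|_{I_w}.
\end{equation}
Furthermore, $u\ge0$ if and only if $a\ge0$ and $\varphi_w\ge0$ for all $w$.
\end{theorem}

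\begin{proof}
Let $u\in\Hh$. Clearly $\varphi_w(u)=0$ for Whitney words. For a boundary word, \eqref{e:match} gives
\[
\sum_i\varphi_{wi}(u)=M_wu-\partial_wu\quad\text{on }B_w^1 .
\]
Pair this with $H_wb$, where $b\in\R^{B_w}$. By \eqref{e:schur} we get $\sum_i\langle\varphi_{wi}(u),A_{wi}b\rangle=\langle\varphi_w(u),b\rangle$, which is \eqref{e:cons}. On $I_w$ the same identity reads $\sum_i\varphi_{wi}(u)=M_w(u-H_wu)$. As $u-H_wu$ vanishes on $B_w$, this is \eqref{e:alg}. In particular the map is injective.

Conversely, given $(a,\varphi)$, define $u$ on $U_\emptyset$ by \eqref{e:alg}, and put $s_w=D_wu-\varphi_w$. For a boundary word $w$, the vector $\sum_is_{wi}=M_wu-\sum_i\varphi_{wi}$ vanishes on $I_w$. By \eqref{e:schur} and \eqref{e:cons}, its pairing with $H_wb$ is $\langle s_w,b\rangle$. Hence $\sum_is_{wi}=s_w$, and by iteration
\[
s_w=\sum_{v\in\Lambda_n,\,v\succeq w}s_v\quad\text{on }U_w,\qquad n\ge|w|.
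\]
For Whitney words, $s_v=\partial_vu$. Fix $x\in U_w$ and take $n$ so large that $x$ lies in no boundary cell of level $n$. We obtain $s_w(x)=E_w(u,1_x)$. Thus $u\in\Hh_w$ and $\partial_wu=s_w$, that is, $\varphi_w(u)=\varphi_w$.

If $a$ and $\varphi$ are nonnegative, so is $u$, by \eqref{e:alg}. If $u\ge0$, the maximum principle on the sets $Y_k$ gives $H_wu-u\le0$. Since this function vanishes on $B_w$, its normal derivatives there are nonnegative, and so $\varphi_w(u)\ge0$.
\end{proof}

The same proof applies to $\Hh_w$, with any boundary word $w$ in place of $\emptyset$.

The constant function $1$ has boundary distribution $(\kappa_w)$. By \eqref{e:cons}, each boundary word $w$ therefore has a unique vector $\nu_w=(\nu_{w,p})_{p\in B_w}$ of finite positive Borel measures on $X_w$ such that
\begin{equation}\label{e:nu}
\nu_w(X_v)=A_{wi_1}^TA_{wi_1i_2}^T\cdots A_{v}^T\,\kappa_v
\end{equation}
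for all boundary words $v=wi_1\cdots i_k$. Put $\nu_w=0$ for Whitney words. Then $\nu_w=\sum_iA_{wi}^T\nu_{wi}$ for boundary words. So if $f$ is integrable for all these measures, $\varphi_w=\int f\,d\nu_w$ is a boundary distribution. We write $P(a,f)$ for the harmonic function corresponding to $(a,\varphi)$.

Define positive measures $\omega_x$ on $X$ by $\omega_x=0$ for $x\in B_\emptyset$, and
\begin{equation}\label{e:omega}
\omega_x=\sum_{p\in B_w}(H_w1_p)(x)\,\omega_p+\sum_i\sum_{q\in I_w\cap B_{wi}}G_w(x,q)\,\nu_{wi,q}\qquad(x\in I_w).
\end{equation}

\begin{theorem}[Poisson Formula]\label{t:poisson}
Any solution of the Dirichlet problem \eqref{e:dp} equals $P(a,f)$, and
\begin{equation}\label{e:poisson}
P(a,f)(x)=(H_\emptyset a)(x)+\int_Xf\,d\omega_x,\qquad x\in U_\emptyset .
\end{equation}
If the harmonic structure is regular, then $P(a,f)$ solves \eqref{e:dp} for every $a$ and every $f\in C(X)$.
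\end{theorem}

\begin{proof}
Formula \eqref{e:poisson} follows from \eqref{e:alg} by induction.

Let $u$ solve \eqref{e:dp}, and let $\varepsilon_n$ be the double supremum there. Let $v$ be a boundary word of large length $n$ with $B_v\ne\emptyset$, and choose $\xi\in X_v$. The functions $\varepsilon_n\pm(u-f(\xi))$ are nonnegative on $\Omega_v$, so $|\varphi_v(u)-f(\xi)\kappa_v|\le\varepsilon_n\kappa_v$ entrywise. The oscillation of $f$ on $X_v$ is at most $2\varepsilon_n$. Hence
\[
\Big|\varphi_v(u)-\int f\,d\nu_v\Big|\le3\varepsilon_n\kappa_v .
\]
The matrices in \eqref{e:cons} are nonnegative, so the same inequality holds for all shorter words. Letting $n\to\infty$ gives $u=P(a,f)$.

Now let the structure be regular. Since $P(1,1)=1$, positivity gives $|P(0,f)|\le\|f\|_\infty$. By uniform approximation we may thus assume that $f$ depends only on the first $m$ letters. Let $u=P(a,f)$, $|w|=m$, and $f=c$ on $X_w\neq\emptyset$. Then $\varphi_v(u-c)=0$ for all $v\succeq w$, so $u-c=H_w(u-c)$ on $U_w$ by \eqref{e:alg}. The first inequality in \eqref{e:delta} passes to the limit defining $H_w$. It gives $|u-c|^2\le Cr_vD_w[u-c]$ on $U_v$, and hence on $\Omega_v$, for every boundary word $v\succeq w$. This proves \eqref{e:dp}.
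\end{proof}

\subsection{The calculation of $D_w$}

By construction, $D_w$ is always a decreasing limit of matrices coming from finite networks. For regular structures there is an error bound that holds for all open sets at once. It plays the role that \cite[Theorem 4.7(b)]{CQ} plays for lower domains.

\begin{theorem}\label{t:calc}
Let the harmonic structure be regular, let $w$ be a boundary word, and let $n\ge|w|$. For $v\in\Lambda_n$ put $\tilde D_v=D_v$ if $v\in\W$, and $\tilde D_v=r_v^{-1}\mathrm{Id}$ otherwise. Compute $\tilde D_w$ from these matrices by repeating the minimization in \eqref{e:schur}. Then
\[
\max_{p,q\in B_w}\big|D_w^{-1}(p,q)-\tilde D_w^{-1}(p,q)\big|\le C\,r_w\,r_{\max}^{\,n-|w|}.
\]
\end{theorem}

\begin{proof}
Let $v$ range over the words of $\Lambda_n$ with prefix $w$. Put $Y=\bigcup_vB_v$, and let $Z$ be the same union over boundary words only. The matrices $M=\sum_vD_v$ and $\tilde M=\sum_v\tilde D_v$ have nonpositive off-diagonal entries and nonnegative row sums. Their rows at points of $Y\setminus Z$ coincide and have sum zero. By Lemma \ref{l:chain}, every point of $Y$ is joined to $Z$ through the Whitney cells $K_v$. By \eqref{e:diag}, both matrices are therefore positive definite. Since $D_w$ and $\tilde D_w$ are their Schur complements, $D_w^{-1}$ and $\tilde D_w^{-1}$ are the $B_w\times B_w$ blocks of $g=M^{-1}$ and $\tilde g=\tilde M^{-1}$.

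Put $s=r_wr_{\max}^{n-|w|}$. For $x\in Y$ and $y\in Z$, the maximum principle and \eqref{e:diag} give
\[
0\le g(x,y)\le g(y,y)=\max_{b\ne0}\frac{b(y)^2}{M[b]}\le Cs ,
\]
and the same holds for $\tilde g$. The function $g(x,\cdot)-\tilde g(x,\cdot)$ is harmonic at the points of $Y\setminus Z$. So its absolute value is at most $Cs$ on all of $Y$.
\end{proof}

\begin{remark}
The rate cannot be improved on $\SG$, where $r_i=3/5$. The open sets $\SG\setminus\{q_0\}$ and $\SG\setminus F_0^{n+1}\SG$ have the same matrices $\tilde D_v$ at level $n$. By the recursion in \cite[Theorem 4.7(b)]{CQ}, the row sums of their matrices $D_\emptyset^{-1}$ are $1$ and $1-(3/5)^{n+1}$.
\end{remark}

\section{Energy of harmonic functions on arbitrary open sets}

\subsection{Energy identity}

A \textit{boundary mean} of $u\in\Hh$ on the cell $K_w$ is a vector $m_w\in\R^{B_w}$ such that
\begin{equation}\label{e:mean}
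D_wm_w=\varphi_w(u).
\end{equation}
For Whitney words we take $m_w=0$. If the structure is regular and $w$ is a boundary word, then $D_w$ is invertible by \eqref{e:diag}, so $m_w$ exists for every $u$. In that case, for $u=P(a,f)$,
\begin{equation}\label{e:mu}
m_w(p)=\int_{X_w}f\,d\mu_{w,p},\qquad\mu_w=D_w^{-1}\nu_w .
\end{equation}
Each $\mu_{w,p}$ is a probability measure, because $D_w^{-1}$ has nonnegative entries and $D_w^{-1}\kappa_w=1$.

For a boundary word $w$, we measure the disagreement between the means on its children by
\[
\Delta_w=\min_{b\in\R^{B^1_w}}\ \sum_iD_{wi}[b-m_{wi}].
\]
This is a nonnegative quadratic form in at most $\#J\cdot\#V_0$ numbers. It does not depend on the choice of solutions of \eqref{e:mean}.

\begin{theorem}[Energy Identity]\label{t:energy}
Let $u\in\Hh$. If \eqref{e:mean} has no solution for some $w$, then $\E_\Omega(u)=\infty$. Otherwise, and in particular for every regular harmonic structure,
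\begin{equation}\label{e:id}
\E_\Omega(u)=D_\emptyset[u-m_\emptyset]+\sum_{w}\Delta_w ,
\end{equation}
where the sum is over all boundary words and both sides may be infinite.
\end{theorem}

\begin{proof}
Suppose that $\E_\Omega(u)<\infty$. If $D_wa=0$, then $H_wa$ has zero energy, so $\langle\partial_wu,a\rangle=0$ by \eqref{e:gg2}. Hence $\partial_wu$ and $\varphi_w(u)$ lie in $\ran D_w$. This proves the first assertion.

Now assume only that all the means exist. Then $\partial_wu=D_w(u-m_w)$. Put $t_w=D_w[u-m_w]\geq 0$. For a boundary word $w$ and $c\in\R^{B_w^1}$, \eqref{e:match} gives
\[
\sum_iD_{wi}[u-c-m_{wi}]=\sum_it_{wi}-2\langle\partial_wu,c\rangle+M_w[c].
\]
Minimizing over $c|_{I_w}$ replaces $M_w[c]$ by $D_w[c]$. The minimum of $D_w[c]-2\langle D_w(u-m_w),c\rangle$ over $c|_{B_w}$ is $-t_w$. Thus $\Delta_w=\sum_it_{wi}-t_w$, and
\begin{equation}\label{e:tel}
t_\emptyset+\sum_{|w|<n}\Delta_w=\sum_{v\in\Lambda_n}t_v .
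\end{equation}
For a Whitney word, $t_v=E_v(u)$. For any $v$ with $E_v(u)<\infty$, \eqref{e:gg2} gives
\[
t_v=E_v\big(u,H_v(u-m_v)\big)\le E_v(u)^{1/2}\,t_v^{1/2}.
\]
So $0\le t_v\le E_v(u)$ in all cases. The right side of \eqref{e:tel} therefore lies between $\sum_{v\in\W,\,|v|\le n}E_v(u)$ and $\E_\Omega(u)$. Let $n\to\infty$.
\end{proof}

\subsection{Haar series expansion}

The Haar functions of \cite{OS,GKQS,CQ} have piecewise constant boundary values. They are adapted to domains whose pieces are entered through a single vertex. When there are several vertices, we replace the constants by the harmonic functions that are reflected at $\partial\Omega$.

For $w\in\T$ and $a\in\R^{B_w}$, let $R_wa$ minimize $E_w$ among \emph{all} functions equal to $a$ on $B_w$. We set it equal to zero on the components of $U_w$ that miss $B_w$. It exists and is unique by orthogonal projection, and
\begin{equation}\label{e:R}
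E_w(R_wa,z)=0\qquad\text{if }E_w(z)<\infty\text{ and }z|_{B_w}=0 .
\end{equation}
Define symmetric matrices by $N_w[a]=E_w(R_wa)$ and $L_w=D_w-N_w$. By \eqref{e:R},
\[
R_wa\in\Hh_w,\qquad\partial_wR_wa=N_wa,\qquad L_w[a]=E_w(H_wa-R_wa).
\]
By minimality, $R_wa$ restricts on $U_{wi}$ to a function of the form $R_{wi}b$. So the matrices $N_w$ satisfy the same recursion as the $D_w$. Put
\[
\Ss_w=\{H_wa+R_wb:a,b\in\R^{B_w}\}.
\]
Restriction maps $\Ss_w$ into $\Ss_{wi}$.

\begin{definition}
For a boundary word $w$, the \textit{Haar space} $\Psi_w$ consists of all $h\in\Hh_w$ such that $h|_{B_w}=0$, $\partial_wh=0$, and $h|_{U_{wi}}\in\Ss_{wi}$ for every $i$. Extended by zero, such a function is harmonic on $\Omega$ and supported in $K_w$.
\end{definition}

\begin{theorem}[Haar Series]\label{t:haar}
The spaces $\Ss_\emptyset$ and $\Psi_w$ are pairwise orthogonal in energy, and
\[
\dim\Psi_w=\sum_i\rank L_{wi}-\rank L_w\le\#J\cdot\#V_0 .
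\]
Every $u\in\Hh$ of finite energy has an expansion
\[
u=u_*+\sum_wu_w,\qquad u_*\in\Ss_\emptyset,\quad u_w\in\Psi_w,
\]
which is locally finite in $\Omega$ and converges in energy. The term $u_w$ is a linear function of the vectors $\varphi_{wi}(u)$, $i\in J$, alone. Consequently, modulo locally constant functions, orthonormal bases of $\Ss_\emptyset$ and of the spaces $\Psi_w$ together form an orthonormal basis of the harmonic functions of finite energy.
\end{theorem}

\begin{proof}
\textit{Orthogonality.} By \eqref{e:gg2} and \eqref{e:R}, for $h\in\Hh_w$ of finite energy,
\begin{equation}\label{e:perp}
h|_{B_w}=0\text{ and }\partial_wh=0\quad\Longrightarrow\quad E_w(h,s)=0\text{ for all }s\in\Ss_w .
\end{equation}
If $w$ is a proper prefix of $v$, the elements of $\Psi_w$ restrict to elements of $\Ss_v$, so $\Psi_w\perp\Psi_v$. In the same way $\Ss_\emptyset\perp\Psi_v$ for every $v$. If neither of $v,w$ is a prefix of the other, their cells have no Whitney cell in common.

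\textit{Interpolation.} Let $u\in\Hh_w$ have finite energy. If $L_wa=0$, then $H_wa-R_wa$ has zero energy, so
\[
\langle\varphi_w(u),a\rangle=E_w(H_wu-u,H_wa)=E_w(H_wu-u,R_wa)=0 .
\]
Hence $\varphi_w(u)=L_wb$ for some $b$. The function
\[
\Pi_wu=H_wu+(R_w-H_w)b\in\Ss_w
\]
has the same values and normal derivatives on $B_w$ as $u$. It is the only such element of $\Ss_w$. Indeed, a difference of two of them has zero energy by \eqref{e:perp}, and it vanishes on $B_w$ and on the components that miss $B_w$. In particular, $s\mapsto(s|_{B_w},\varphi_w(s))$ is a bijection from $\Ss_w$ onto $\R^{B_w}\times\ran L_w$.

\textit{Expansion.} Put $u_*=\Pi_\emptyset u$, and define $u_w=\Pi_{wi}u-\Pi_wu$ on $U_{wi}$. On $B_{wi}$ this function has the same values and normal derivatives as $u-\Pi_wu$. So the pieces fit together, and $u_w\in\Psi_w$ by \eqref{e:match}. The partial sum $u^{(n)}=u_*+\sum_{|w|<n}u_w$ equals $\Pi_vu$ on $U_v$ for each $v\in\Lambda_n$. For Whitney words $\Pi_vu=u$. For the other words, \eqref{e:perp} gives $E_v(u-\Pi_vu)\le E_v(u)$. Therefore
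\[
\E_\Omega(u-u^{(n)})\le\sum_{v\in\W,\,|v|>n}E_v(u)\longrightarrow0 .
\]
The series is locally finite because compact subsets of $\Omega$ meet only finitely many boundary cells.

\textit{Dimension and locality.} Define $\Psi'_w$ like $\Psi_w$, but without the condition $\partial_wh=0$. By \eqref{e:alg} and the interpolation step, the map $h\mapsto(\varphi_{wi}(h))_i$ is a bijection from $\Psi_w'$ onto $\bigoplus_i\ran L_{wi}$. The map $h\mapsto\partial_wh=-\varphi_w(h)$ sends $\Psi'_w$ into $\ran L_w$. It is onto because $(R_w-H_w)b\in\Psi'_w$, and its kernel is $\Psi_w$. This gives the dimension.

Finally, let $h\in\Psi'_w$ correspond to $(\varphi_{wi}(u))_i$. By \eqref{e:alg}, $H_wu+h$ agrees with $u$ on $B_w^1$, so it equals $\Pi_{wi}u$ on each $U_{wi}$. Hence $u_w=h-\Pi_wh$, which depends only on the vectors $\varphi_{wi}(u)$.
\end{proof}

\begin{remark}
The coefficients are unconstrained. If $h_w\in\Psi_w$ and $\sum_w\E_\Omega(h_w)<\infty$, then $\sum_wh_w$ is locally finite and Cauchy in energy, so it is a harmonic function of finite energy. For $u=P(a,f)$, each coefficient belonging to $w$ is the integral of $f$ against a linear combination of the measures $\nu_{wi,p}$.

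On an upper domain, every nonempty piece $\Omega_w$ with $w$ a boundary word is connected, and $B_w$ is a single point. Then $R_wa$ is constant, and the spaces $\Psi_w$ are spanned by the Haar functions of \cite[Definition 3.7]{CQ}.
\end{remark}

\subsection{Energy Estimate}

In this subsection the harmonic structure is regular. We replace the matrices in \eqref{e:id} by weights that can be read off from the cells.

For a boundary word $w$ put
\[
Q_w=\sum\frac{\big(m_{wi}(p)-m_{wj}(q)\big)^2}{\rho},\qquad
\rho=\begin{cases}\delta_{wi}(p)+\delta_{wj}(p)&\text{if }p=q,\\ r_w&\text{if }p\ne q.\end{cases}
\]
The sum is over boundary children $wi,wj$, possibly equal, and over $p\in B_{wi}$, $q\in B_{wj}$ with $p\sim_wq$.

The boundary measures can be avoided too. For each $p\in U_\emptyset\setminus B_\emptyset$, choose a word $v(p)$ attaining $\delta_\emptyset(p)$ and any descending chain from $(v(p),p)$. Let $\xi(p)\in X$ be its end. Given data $(a,f)$, define $f^\sharp=a$ on $B_\emptyset$ and $f^\sharp(p)=f(\xi(p))$ elsewhere, and put
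\[
Q(a,f)=\E_\Omega(f^\sharp)=\sum_{v\in\W}r_v^{-1}\E_0(f^\sharp\circ F_v).
\]

\begin{theorem}\label{t:est}
The following estimates hold with constants independent of $\Omega$ and of the choices made above.

\textup{(a)} For every $u\in\Hh$,
\[
\E_\Omega(u)\asymp\sum_{p\in B_\emptyset}\frac{\big(u(p)-m_\emptyset(p)\big)^2}{\delta_\emptyset(p)}+\sum_wQ_w .
\]

\textup{(b)} For $f\in C(X)$, the solution $u$ of \eqref{e:dp} satisfies
\[
\E_\Omega(u)\le Q(a,f)\le C\,\E_\Omega(u).
\]
\end{theorem}

\begin{proof}
(a) By Theorem \ref{t:energy} and \eqref{e:diag}, it suffices to show that $\Delta_w\asymp Q_w$. Again by \eqref{e:diag},
\[
\Delta_w\asymp\min_b\Big(E^\circ_w(b)+\sum_{wi\notin\W}\ \sum_{p\in B_{wi}}\frac{(b(p)-m_{wi}(p))^2}{\delta_{wi}(p)}\Big).
\]
The sum $Q_w$ has a bounded number of terms. Each of them is at most $C$ times the expression in parentheses, by the triangle inequality, \eqref{e:link} and the bound $\delta_{wi}\le r_w$. Hence $Q_w\le C\Delta_w$.

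For the converse we choose $b$. If $p$ belongs to some boundary child, put $b(p)=m_{wi}(p)$, where $wi$ minimizes $\delta_{wi}(p)$ among those children. For any other $p$, Lemma \ref{l:chain} provides a point $p'\sim_wp$ in a boundary child, and we put $b(p)=b(p')$. The double sum is then at most twice the part of $Q_w$ with $p=q$, and $E_w^\circ(b)$ is at most $C$ times the remaining part.

(b) Put $z=u-f^\sharp$, so that $z=0$ on $B_\emptyset$. Along the chain $(v_j,p_j)$ chosen for $p$ we have $u(p_j)\to f(\xi(p))$. So \eqref{e:chain} gives
\[
\frac{z(p)^2}{\delta_\emptyset(p)}\le C\sum_{j\ge0}r_{\max}^{j/2}E^\circ_{v_j}(u).
\]
For fixed $j$, a given word occurs as $v_j$ for at most $\#V_1$ points $p$, because $v_j$ determines $v(p)$, and $p\in B^1_{v(p)}$. Summing over $p$ and using \eqref{e:delta}, we get
\[
\E_\Omega(z)\le C\sum_p\frac{z(p)^2}{\delta_\emptyset(p)}\le C\,\E_\Omega(u).
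\]
This proves the second inequality.

For the first, assume that $\E_\Omega(f^\sharp)<\infty$. As $p$ leaves the finite subsets of $U_\emptyset$, we have $|v(p)|\to\infty$, and hence $z(p)\to0$ by \eqref{e:dp}. So for $t>0$ the function $z_t=z-\max\{-t,\min\{z,t\}\}$ is finitely supported and vanishes on $B_\emptyset$. Thus $\E_\Omega(u,z_t)=0$. Since $z_t$ is a nondecreasing $1$-Lipschitz function of $z$, comparison on each edge gives
\[
\E_\Omega(z_t)\le\E_\Omega(z,z_t)=-\E_\Omega(f^\sharp,z_t).
\]
Hence $\E_\Omega(z_t)\le\E_\Omega(f^\sharp)$. By Fatou's lemma $z$ has finite energy, and so has $u$. Dominated convergence as $t\to0$ now gives $\E_\Omega(u,z)=0$. Therefore $\E_\Omega(f^\sharp)=\E_\Omega(u)+\E_\Omega(z)\geq \E_\Omega(u)$.
\end{proof}

\section{Energy on lower domains of $\SG$}

We finish by writing out Theorem \ref{t:energy} in the case left open in \cite{CQ}, using the notation of Section 4 of that paper. Let $\SG$ have height $1$, top vertex $q_0$ and bottom vertices $q_1,q_2$, with $r_i=3/5$ and $c_{pq}=1$. For $0\le\lambda<1$, let $\Omega$ be the set of points of height less than $1-\lambda$. This is the lower domain $\Omega_\lambda^-$ together with $B_\emptyset=\{q_1,q_2\}$.

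Write $\lambda=\sum_ke_k2^{-k}$ with infinitely many digits $e_k$ equal to $0$, and put $S^n\lambda=\sum_ke_{k+n}2^{-k}$. The boundary words of length $n$ whose cells meet $\Omega$ form the set
\[
\tilde W_n^\lambda=\{w:|w|=n,\ w_k=0\text{ if }e_k=0,\ w_k\in\{1,2\}\text{ if }e_k=1\}.
\]
For such a word, $F_w^{-1}\Omega_w$ is the corresponding set with parameter $S^n\lambda$.

Let $u$ be the harmonic function with continuous data $f$ on $\partial\Omega\cup\{q_1,q_2\}$. Cao and Qiu compute numbers $\eta_1(\lambda)\ge2$ and $0\le\eta_2(\lambda)\le1$, and probability measures $\mu_1^\lambda,\mu_2^\lambda$ on $\partial\Omega$, such that \cite[Theorem 4.5]{CQ}
\begin{equation}\label{e:cq}
\partial_\emptyset u=\begin{pmatrix}\eta_1&-\eta_2\\-\eta_2&\eta_1\end{pmatrix}\begin{pmatrix}f(q_1)\\f(q_2)\end{pmatrix}-(\eta_1-\eta_2)\begin{pmatrix}\int f\,d\mu_1^\lambda\\ \int f\,d\mu_2^\lambda\end{pmatrix}.
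\end{equation}
For $w\in\tilde W^\lambda_n$, with $\eta_i$ and $\mu_i$ taken at the parameter $S^n\lambda$, put
\[
\sigma_n=\eta_1+\eta_2,\qquad\tau_n=\eta_1-\eta_2,
\]
\[
\alpha_w=\frac1{\sigma_n}\int f\circ F_w\,d(\eta_1\mu_1+\eta_2\mu_2),\qquad
\beta_w=\frac1{\sigma_n}\int f\circ F_w\,d(\eta_2\mu_1+\eta_1\mu_2).
\]

\begin{theorem}\label{t:lower}
Let $0\le\lambda<1$, $x=f(q_1)-\alpha_\emptyset$ and $y=f(q_2)-\beta_\emptyset$. Then
\[
\begin{aligned}
\E_{\Omega}(u)={}&\eta_1(\lambda)(x^2+y^2)-2\eta_2(\lambda)xy\\
&+\sum_{n:\,e_n=0}\Big(\frac53\Big)^n\frac{3\sigma_n}{6+4\sigma_n}\sum_{w\in\tilde W_{n-1}^\lambda}(\alpha_{w0}-\beta_{w0})^2\\
&+\sum_{n:\,e_n=1}\Big(\frac53\Big)^n\frac{\sigma_n\tau_n}{\sigma_n+\tau_n}\sum_{w\in\tilde W_{n-1}^\lambda}(\beta_{w1}-\alpha_{w2})^2 .
\end{aligned}
\]
In particular, $u$ has finite energy if and only if both series converge.
\end{theorem}

\begin{proof}
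Taking $f=0$ on $\partial\Omega$ shows that the matrix in \eqref{e:cq} is $D_\emptyset$. The vector subtracted there is therefore $\varphi_\emptyset(u)$. By scaling, for $w\in\tilde W_n^\lambda$ the matrix $D_w$ is $(5/3)^n$ times the same matrix at the parameter $S^n\lambda$, and $m_w=(\alpha_w,\beta_w)$. So the first line of the formula is $D_\emptyset[u-m_\emptyset]$. It remains to compute $(3/5)^n\Delta_w$ for $w\in\tilde W^\lambda_{n-1}$.

Suppose that $e_n=0$. The children $w1$ and $w2$ are Whitney words. They join the two points of $B_{w0}$ in series, each with rescaled resistance $2/3$. Among vectors whose two entries differ by $t$, the minimum of $(3/5)^nD_{w0}[\,\cdot\,]$ is $\sigma_nt^2/2$. With $d=\alpha_{w0}-\beta_{w0}$ we obtain
\[
\Big(\frac35\Big)^n\Delta_w=\min_t\Big(\frac{\sigma_n}2t^2+\frac34(d+t)^2\Big)=\frac{3\sigma_n}{6+4\sigma_n}\,d^2 .
\]

Suppose that $e_n=1$. Only $w1$ and $w2$ contribute, and they share the single vertex $p=F_{w1}q_2$. Minimizing over the values at their other vertices leaves
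\[
\frac{\eta_1^2-\eta_2^2}{\eta_1}\Big(\big(b(p)-\beta_{w1}\big)^2+\big(b(p)-\alpha_{w2}\big)^2\Big),
\]
where $\eta_i=\eta_i(S^n\lambda)$. Its minimum over $b(p)$ is $\frac{\sigma_n\tau_n}{\sigma_n+\tau_n}(\beta_{w1}-\alpha_{w2})^2$.
\end{proof}

\begin{example}
For $\lambda=1/4$, the boundary $\partial\Omega$ consists of two points. Give them the values $1$ and $-1$, and choose $f(q_1),f(q_2)$ so that $x=y=0$. Here $\sigma_1=10/3$, $\alpha_0-\beta_0=1$, $\sigma_2=3$ and $\tau_2=1$. The formula gives $\frac{25}{29}+\frac{25}{3}=\frac{800}{87}$, in agreement with a direct minimization over the four cells that make up $\bar\Omega$.
\end{example}

\end{document}
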